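\documentclass[preprint,nofootinbib,amsmath,amssymb,aps,prd]{revtex4-1}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cG}{{\cal G}}
\newcommand{\no}[1]{{:}\,#1\,{:}}

\begin{document}

\title{The $n$-Particle Irreducible Effective Action and its Integral Equations to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kubo formulae express transport coefficients through 2-point functions, and $n$PI effective actions supply integral equations that re-sum these functions. Beyond $n=4$ the diagrams in these actions have been worked out one loop order at a time, up to the 6-loop 6PI action. We give the coefficient of every diagram, for every $n\ge4$ and every loop order, in a scalar theory with cubic and quartic couplings and an arbitrary background field. It is the symmetry factor times an integer weight, which is an alternating count of non-crossing families of cuts. When $n$ is large enough the weight is also the derivative of a colouring polynomial. All surviving diagrams are 3-particle irreducible, but for each $n\ge5$ every integer occurs as a weight. We obtain the equations for the re-summed 2-point vertex function, with explicit kernels, at any truncation order, and we list the action of the symmetric theory through seven loops.
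\end{abstract}

\maketitle

\section{Introduction}

Transport coefficients are known beyond leading order in only a few cases. The first correction to the shear viscosity of $\phi^4$ theory was found in \cite{moore}, and an almost complete next-to-leading order result for QCD in \cite{gmt}. Both calculations select the contributing processes by power counting. An $n$-particle irreducible ($n$PI) effective action offers another way to organise the problem, because its stationarity conditions generate the re-summations.

The leading order equations for the conductivity and the shear viscosity follow from the 3-loop 3PI action \cite{ck3}. Carrington and Kovalchuk \cite{ck4} went one order further in a scalar theory. They calculated the 4-loop 4PI action and derived, diagram by diagram, the integral equations for the re-summed 2-point vertex function. Bethe-Salpeter kernels from the 5-loop 4PI action of the symmetric theory are given in \cite{bs}. A recent general treatment of the vertices that descend from composite effective actions is \cite{ss}. To make any of these equations explicit one must know the diagrams in the action and their coefficients.

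For $n\le4$ this problem is classical \cite{ddm}. The third Legendre transform is 3-particle irreducible \cite{pismak3}, and the fourth is 4-particle irreducible apart from an explicitly known reducible part \cite{vkp4}. For general $n$, Vasil'ev, Kazanskii and Pis'mak found functional equations that generate the diagrams by iteration \cite{vkp}. Pis'mak went on to analyse overlapping vertices with more than four legs, and obtained an explicit expression for a sum of skeleton graphs associated with the higher transforms \cite{pismak}.\footnote{We have not been able to consult the text of Ref.~\cite{pismak}, and cannot exclude an overlap between that expression and our Eq.~(\ref{dual}).} The highest explicit results that we know of are the 5-loop 5PI and 6-loop 6PI actions of Carrington and Guo \cite{cg5,cg6}. These authors observed that the 5PI action is not 5-particle irreducible, and they argued that `tadpole' and `flower' topologies cancel. Their procedure requires a new rearrangement of the Schwinger-Dyson equations at each order.

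In this paper we give a rule by which the coefficient of any diagram is read off from that diagram alone, for all $n\ge4$ and all loop orders. We use it to extend the integral equations of \cite{ck4} to every truncation. We also show that, for each $n\ge5$, the ratio of the coefficient to the symmetry factor takes every integer value. From $n=5$ onwards, therefore, no selection rule supplemented by signs can describe the action.

The derivation uses several known ideas. These are the interpretation of the interacting part of the action as an entropy \cite{ddm}, the replica trick, and the relation between Legendre transforms, trees and Euler characteristics \cite{jkm}. An extension of the last of these to higher transforms, using the structure of edge cuts, was suggested in \cite{jkm}. Our statements about the action are identities between formal loop expansions in a regularised theory. We do not address renormalisation, and we do not solve the integral equations or calculate a value for the viscosity.

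We follow the terminology of \cite{ck4} for vertex functions.

(1) Variational vertices are the arguments of the $n$PI action.

(2) Mixed vertices are derivatives of the self-consistent solutions with respect to the background field.

(3) Re-summed vertices are field derivatives of the action evaluated on these solutions.

Section \ref{secGamma} states the result for the effective action, which is derived in Appendix \ref{appA}. Section \ref{secPi} treats the 2-point functions. Sections \ref{secMixed} and \ref{secVar} give the equations for the mixed and variational vertices. Appendix \ref{appB} constructs diagrams of arbitrary weight, and Appendix \ref{appC} contains the 7-loop enumeration.

\section{The $n$PI Effective Action}
\label{secGamma}

\subsection{Notation}

We use the conventions of \cite{ck4}. Numerical subscripts stand for space-time arguments, repeated ones are integrated, and factors of $i$ are absorbed into lines and vertices:
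\begin{equation}
iS_{cl}[\phi]=-\frac12\phi_1(D^0)^{-1}_{12}\phi_2+\frac1{3!}U^{oo}_{123}\phi_1\phi_2\phi_3+\frac1{4!}V^0_{1234}\phi_1\phi_2\phi_3\phi_4\,.
\end{equation}
The second and third derivatives of $iS_{cl}$ are $-D^0(\phi)^{-1}$ and $U^0=U^{oo}+V^0\phi$. The variational propagator is $D$. The variational $k$-point vertex is $V_k$, with $U:=V_3$ and $V:=V_4$. When arguments are suppressed, a factor $(3)$ denotes a sum over three channels.

The $n$PI action is the Legendre transform with respect to sources for the first $n$ powers of the field. For $n\ge4$, up to a constant,
\begin{align}
i\Gamma&=iS_{cl}[\phi]+\frac12\Tr\ln D-\frac12\Tr\big[D^0(\phi)^{-1}D\big]+\Phi^0+\Phi^{int}_n[D,V_3,\dots,V_n]\,,\label{Gamma}\\
\Phi^0&=\frac18V^0D^2+\frac16U^0D^3U+\frac1{24}V^0D^4V+\frac18V^0D^5U^2\,.\label{Phi0}
\end{align}
The problem is to find $\Phi^{int}_n$.

We write $G[V]$ for the value of a diagram $G$ with lines $D$ and vertices $V_k$, and $1/|\Aut G|$ for its usual symmetry factor. We define a pairing, and an amputated derivative $\partial_k$ at fixed $D$, by
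\begin{equation}
(A,B)=\sum_{k\ge3}\frac1{k!}A_kD^kB_k\,,\qquad \delta f=(\partial f,\delta V)\,.
\end{equation}
If $\gamma$ is a diagram with $k$ labelled, amputated legs, its \emph{closure} $\hat\gamma$ is the vacuum diagram made by joining all the legs to one new vertex. Differentiation deletes a vertex:
\begin{equation}
\label{deriv}
\partial_k\sum_Ga(G)\frac{G[V]}{|\Aut G|}=\sum_{\gamma\ {\rm with}\ k\ {\rm legs}}a(\hat\gamma)\frac{\gamma[V]}{|\Aut\gamma|}\,.
\end{equation}

We need the following definitions.
\begin{itemize}
\item A \emph{cut} $\{X,X'\}$ divides the vertices into two non-empty sets, called its sides. Its lines are those that join $X$ to $X'$.
\item A diagram is \emph{1PI} if it has no cut with fewer than two lines. A set of vertices is 1PI if, with all the lines between its members, it forms a 1PI diagram. A single vertex is 1PI.
\item A cut is \emph{proper} if each side is 1PI and has at least two vertices.
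\item Two cuts \emph{cross} if each side of one meets both sides of the other.
\item The set $\cG$ consists of the non-empty vacuum diagrams in which all vertices have degree at least 3, no line begins and ends on the same vertex, and deleting any one vertex (with its lines) leaves a 1PI diagram. The subset with all degrees at most $n$ is $\cG_n$.
\end{itemize}
In the language of \cite{cg6}, $\cG$ excludes tadpoles and flowers. Its 2-vertex members are the basketballs, whose sum is $\frac12(V,V)$. We write $\cG_n'$ for $\cG_n$ without the basketballs.

\subsection{Result}

For every $n\ge4$, and to all orders,
\begin{align}
\Phi^{int}_n&=-\frac12\sum_{k=3}^n\frac1{k!}V_kD^kV_k+\sum_{G\in\cG_n'}c_n(G)\frac{G[V]}{|\Aut G|}\,,\label{main}\\
c_n(G)&=\sum_{F}(-1)^{|F|}\,.\label{weight}
\end{align}
\emph{The sum in (\ref{weight}) runs over all families $F$ of proper cuts of $G$ in which each cut has at most $n$ lines and no two cuts cross. The empty family is included.} We call $c_n(G)$ the weight of $G$.

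An equivalent statement is that $\Phi^{int}_n$ is the Legendre transform of a functional in which all weights are one:
\begin{equation}
\label{dual}
\Phi^{int}_n=\Xi_n[\rho]-(\rho,V)\,,\qquad V_k=\partial_k\Xi_n[\rho]\,,\qquad \Xi_n[\rho]=\sum_{G\in\cG_n}\frac{G[\rho]}{|\Aut G|}\,,
\end{equation}
where $\rho=(\rho_3,\dots,\rho_n)$ are auxiliary vertices.

There is a second formula for the weight. Let $A(G,r)$ be the number of ways to colour the vertices of $G$ with $r$ colours so that no cycle has all its vertices of one colour. Two parallel lines count as a cycle. These are the colourings that define vertex arboricity \cite{ckw}, and $A$ is a polynomial in $r$. If $G\in\cG_n'$ has no proper cut with more than $n$ lines, then
\begin{equation}
\label{colour}
c_n(G)=-\frac{dA(G,r)}{dr}\bigg|_{r=1}\,.
\end{equation}
Equations (\ref{main})--(\ref{colour}) are proved in Appendix \ref{appA}. They have the following consequences.

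(1) A diagram in $\cG_n'$ with no proper cut of at most $n$ lines has weight 1.

(2) If one of the cuts allowed in (\ref{weight}) crosses none of the others, the weight is 0. Adding or removing that cut pairs off families of opposite sign. Reducible diagrams can therefore survive only through crossing cuts.

(3) For every $n$, no diagram with non-zero weight has a cut of three or fewer lines with at least two vertices on each side. Cuts with two or fewer lines do not occur in $\cG$, by fact (b) of Appendix \ref{appA}. Consider a 3-line cut $\{X,X'\}$ with at least two vertices on each side. If $X$ were not 1PI, it would split into two sets with at most $3+2$ outgoing lines in total, and one of them would have at most two. The same holds for $X'$, so the cut is proper. Each side of a proper cut that crossed it would be 1PI and would meet both $X$ and $X'$, and so would contain two of its lines. This needs four lines. The cut is therefore uncrossed, and (2) applies.

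(4) A diagram in $\cG_n'$ with a $k$-point vertex has at least $k$ loops, and one with a proper $k$-line cut has at least $k+1$. This is because each 1PI piece with two or more vertices contains a loop. Apart from the basketball, the $L$-loop terms are thus the same for all $n\ge L$, which is the equivalence hierarchy of \cite{berges}. In particular, (\ref{colour}) gives every weight in the $n$-loop $n$PI action.

(5) For each fixed $n\ge5$, every integer is the weight of some diagram, and there is a sequence of diagrams along which $|c_n|$ grows exponentially with the number of loops. For $n=5$ this already happens among diagrams with only 3- and 4-point vertices. The proof is in Appendix \ref{appB}.

\subsection{Examples}

We first recover the 4-loop action. By (4), degrees above 4 do not occur in $\cG_n'$ at this order. The purely cubic diagrams are the tetrahedron, the bipartite graph $K_{3,3}$ and the triangular prism. If there is a 4-point vertex, deleting it leaves a single cycle, whose vertices carry $(1,1,1,1)$, $(2,1,1)$ or $(2,2)$ of its legs. The prism has one proper cut and drops out. The other five diagrams have no proper cut, and appear with their symmetry factors $\frac1{24}$, $\frac1{72}$, $\frac18$, $\frac18$ and $\frac1{48}$. With the basketball coefficients $-\frac1{12}$ and $-\frac1{48}$, this is the result of \cite{ck4}.

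A ring of $m$ quartic vertices joined by double lines has only 4-line proper cuts, and $A=(r-1)^m+(-1)^m(r-1)$. Its weight is $(-1)^{m-1}$ for all $n\ge4$. The cube has three mutually crossing 4-line proper cuts and weight $-2$. The Petersen graph has six mutually crossing 5-line proper cuts, so its weight is $1$ for $n=4$ and $-5$ for $n\ge5$.

The complete graph $K_7$ provides a check of (\ref{weight}) against (\ref{colour}). It has 35 proper cuts, each with 12 lines, and 70 non-crossing pairs. For $n\ge12$ Eq.~(\ref{weight}) gives $1-35+70=36$. Its colour classes have at most two vertices, and there are $1,21,105,105$ partitions into $7,6,5,4$ such classes. For $j\ge2$ the derivative of $r(r-1)\cdots(r-j+1)$ at $r=1$ is $(-1)^j(j-2)!$. Equation (\ref{colour}) thus gives $120-504+630-210=36$.

Table \ref{table} lists the whole of $\Phi^{int}_n$ through seven loops in the symmetric theory, where odd vertices vanish.

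\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{clrrr}
loops & diagram & $|\Aut G|$ & $n=4$ & $n\ge6$\\ \hline
3 & $(12)^4$ & 48 & $-1$ & $-1$\\
4 & ring, $m=3$ & 48 & $1$ & $1$\\
5 & $(12)^6$ & 1440 & & $-1$\\
5 & ring, $m=4$ & 128 & $-1$ & $-1$\\
6 & $(12)^4(13)^2(23)^2$ & 192 & & $1$\\
6 & $(12)^2(13)^2(14)^2[234]$ & 48 & & $1$\\
6 & $[12345]$ & 120 & $1$ & $1$\\
6 & ring, $m=5$ & 320 & $1$ & $1$\\
7 & $(12)^8$ \quad (only for $n\ge8$) & 80640 & & $-1$\\
7 & $(12)^3(13)^3(23)^3$ & 1296 & & $1$\\
7 & $(12)^2(13)^2(14)^2(23)^2(24)^2$ & 128 & & $-1$\\
7 & $(12)^4(13)^2(24)^2(34)^2$ & 384 & & $-1$\\
7 & $(12)^2(13)^2(24)(25)(34)(35)[145]$ & 16 & & $-1$\\
7 & $(12)^2(13)^2(14)^2(25)^2[345]$ & 32 & & $-1$\\
7 & $(12)^2(13)(14)(25)(26)[3456]$ & 16 & $0$ & $-1$\\
7 & $(14)^2(25)^2(36)^2[123][456]$ & 96 & $0$ & $-1$\\
7 & octahedron & 48 & $1$ & $-3$\\
7 & ring, $m=6$ & 768 & $-1$ & $-1$\\
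\end{tabular}
\end{ruledtabular}
\caption{\label{table}Weights in the symmetric theory. The symbol $(ij)^p$ denotes $p$ lines between vertices $i$ and $j$. Square brackets denote one line between each pair of the enclosed vertices. The coefficient in $\Phi^{int}_n$ is the weight divided by $|\Aut G|$.}
\end{table}

\subsection{Equations of motion}

In the next three sections $\Phi^{int}_n$ may be truncated at any number of loops $L\ge n-1$. Stationarity with respect to $V_k$ gives
\begin{equation}
\label{eom}
-\partial_k\Phi^{int}_n=B_k\,,\qquad B_3=U^0+(3)\frac12V^0D^2U\,,\qquad B_4=V^0\,,\qquad B_{k>4}=0\,,
\end{equation}
where $B_k=\partial_k\Phi^0$. Solving these equations together with $\delta\Gamma/\delta D=0$, and substituting the solutions into $\Gamma$, defines the re-summed action $\tilde\Gamma[\phi]$.

\section{2-Point Vertex Functions}
\label{secPi}

For any invertible kernel $M$, each diagram in (\ref{main}) is unchanged by
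\begin{equation}
\label{GL}
D\to MDM^T\,,\qquad V_k\to\big[(M^T)^{-1}\big]^{\otimes k}V_k\,,
\end{equation}
since the factors cancel at both ends of every line. We set $M=1+\epsilon$ and require that (\ref{Gamma}) be stationary. Only the 1-loop terms and $\Phi^0$ contribute, and the coefficient of $\epsilon$ gives $D^{-1}=D^0(\phi)^{-1}-\Pi$ with
\begin{align}
\Pi_{12}={}&\frac12V^0_{1234}D_{34}+\frac12U^0_{134}D_{33'}D_{44'}U_{3'4'2}\nonumber\\
&+\frac16V^0_{1345}D_{33'}D_{44'}D_{55'}\big(V_{3'4'5'2}+3\,U_{3'4'6}D_{66'}U_{6'5'2}\big)\,.\label{Pi}
\end{align}
Every symmetric variation of $D$ has the form $\epsilon D+D\epsilon^T$. Given (\ref{eom}), this equation is therefore equivalent to $\delta\Gamma/\delta D=0$. It is the Schwinger-Dyson equation, as was found for the $n$-loop $n$PI action in \cite{cg6}.

Let a dot denote the derivative of a self-consistent quantity with respect to $\phi$. The mixed vertices are $\Omega=-\delta D^{-1}/\delta\phi$ and $\dot V_k$, and $\dot D=D\Omega D$. In \cite{ck4}, $\dot U$ and $\dot V$ are called $\Psi$ and $\Theta$. By stationarity, only the explicit field dependence of $\Gamma$ contributes to
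\begin{equation}
i\frac{\delta\tilde\Gamma}{\delta\phi_1}=i\frac{\delta S_{cl}}{\delta\phi_1}+\frac12U^0_{134}D_{34}+\frac16V^0_{1345}(D^3U)_{345}\,.
\end{equation}
The re-summed 2-point vertex function is defined by $i\,\delta^2\tilde\Gamma/\delta\phi^2=-D^0(\phi)^{-1}+\Pi^{\rm ext}$. One more derivative, with the dot standing for $\delta/\delta\phi_2$, gives
\begin{equation}
\label{Piext}
\Pi^{\rm ext}_{12}=\frac12V^0_{1234}D_{34}+\frac12U^0_{134}\dot D_{34}+\frac12V^0_{1345}\dot D_{33'}D_{44'}D_{55'}U_{3'4'5'}+\frac16V^0_{1345}(D^3\dot U)_{345}\,.
\end{equation}
The expression obtained in \cite{ck4} thus holds for every $n$ and $L$. The truncation enters only through the equations for the vertices.

\section{Integral Equations for Mixed Vertex Functions}
\label{secMixed}

Direct differentiation of the equations of motion produces kernels in which lines of $\Phi^{int}_n$ are opened. In \cite{ck4} these are $C_{22}$, $C_{23}$, $C_{32}$, $C_{24}$ and $C_{42}$. The invariance (\ref{GL}) allows us to avoid all such kernels. We suppress the external index of the mixed vertices and define
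\begin{equation}
(\Omega\circ V_k)_{1\cdots k}=\sum_{i=1}^k(\Omega D)_{ii'}(V_k)_{1\cdots i'\cdots k}\,,\qquad Y_k=\dot V_k+\frac12\,\Omega\circ V_k\,.
\end{equation}
The variation $(\dot D,\dot V_k)$ is the sum of two parts. One is the transformation (\ref{GL}) with generator $\frac12D\Omega$, and the other changes $V_k$ by $Y_k$ at fixed $D$. Under the first part $-\partial_k\Phi^{int}_n$ transforms in the same way as $V_k$, so by (\ref{eom}) it changes by $-\frac12\Omega\circ B_k$. The effect of the second part follows from (\ref{deriv}) and (\ref{main}). We obtain
\begin{align}
\Omega&=U^0+\dot\Pi\,,\label{Omega}\\
Y_k&=\dot B_k+\frac12\,\Omega\circ B_k+\sum_{\gamma}\frac{c_n(\hat\gamma)}{|\Aut\gamma|}\sum_{x\in\gamma}\gamma[V;\,x\to Y]\,,\qquad 3\le k\le n\,.\label{Y}
\end{align}
The first sum is over $k$-leg diagrams with $\hat\gamma\in\cG_n'$ and at most $L-k+1$ loops. The second is over the vertices of $\gamma$, and $x\to Y$ means that the vertex $V_j$ at $x$ is replaced by $Y_j$. The terms $\dot\Pi$ and $\dot B_k$ are given by the product rule applied to (\ref{Pi}) and (\ref{eom}), with
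\begin{equation}
\dot U^0=V^0\,,\qquad \dot D=D\Omega D\,,\qquad \dot V_j=Y_j-\frac12\,\Omega\circ V_j\,.
\end{equation}
Their form does not depend on $n$ or $L$. Equations (\ref{Omega}) and (\ref{Y}) are a closed linear system for the mixed vertices in (\ref{Piext}).

As a check, consider the kernel that takes $Y_4$ to $Y_4$ in the symmetric theory with $n=4$ and $L=5$. The $m=3$ ring gives one vertex and two through-going lines, in 72 arrangements of the legs. The $m=4$ ring has weight $-1$. Deleting two adjacent vertices from it gives $-\frac12$ times a bubble, in 72 arrangements. Deleting two opposite vertices gives $-VV$, in 18 arrangements. These are the three terms in Eq.~(31) of \cite{bs}.

The same kernels give the correlator in the Kubo formula for the shear viscosity. We add a term $\frac12s\,\phi O\phi$ to $iS_{cl}$, where $\frac12\phi O\phi=\int d^3x\,\partial_x\phi\,\partial_y\phi$ at a given time, and let the dot denote $d/ds$ at $s=0$. In a homogeneous, reflection symmetric state the background field has no linear response to $s$. The equations above then hold with $\dot U^0=0$ and with (\ref{Omega}) replaced by $\Omega=O+\dot\Pi$. The connected correlator is $\frac12\Tr[O'D\Omega D]$, where $O'$ is the same kernel at the second time.

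\section{Integral Equations for Variational Vertex Functions}
\label{secVar}

The kernels in (\ref{Y}) are built from the variational vertices. Substituting (\ref{main}) into (\ref{eom}) and using (\ref{deriv}), we find
\begin{equation}
\label{V}
V_k=B_k+\sum_\gamma c_n(\hat\gamma)\frac{\gamma[V]}{|\Aut\gamma|}\,,\qquad 3\le k\le n\,,
\end{equation}
with the same range of $\gamma$ as in (\ref{Y}). To find the coefficient of a vertex diagram, one closes it and counts cuts. For $n=L=k=4$ the sum consists of three boxes, six triangles and three bubbles, the last with factor $\frac12$, in agreement with \cite{ck4,cg5}. Equations (\ref{Pi}) and (\ref{V}) are the complete set of conditions on $D$ and the $V_k$.

\section{Conclusion}

We have determined the $n$PI effective action of a scalar theory for all $n\ge4$ and all loop orders (Eqs.~(\ref{main}) and (\ref{weight})). The reducible diagrams that survive in the higher actions are due to crossing cuts. A 3-line cut cannot be crossed, so 3-particle irreducibility holds for every $n$, while for $n\ge5$ the weights take all integer values. The re-summed 2-point vertex function is given by (\ref{Piext}), with vertices fixed by (\ref{Pi}), (\ref{Omega}), (\ref{Y}) and (\ref{V}). The system of \cite{ck4} corresponds to $n=L=4$. To extract a transport coefficient one would still have to renormalise and solve these equations.

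\appendix

\section{Derivation of the Effective Action}
\label{appA}

We regularise the theory so that the field has finitely many components. A $k$-point vertex is assigned order $k-2$, so that a connected $L$-loop vacuum diagram has order $2L-2$. All series below are formal and have finitely many terms at each order, even when $n=\infty$.

The coefficients of the diagrams do not depend on the number of components. When this number is large enough, distinct diagrams of a given order are linearly independent. To see this, set $D=1$ and give every line a different index: the resulting monomial determines the diagram. We may therefore compare coefficients.

\subsection{Three facts about diagrams}

We write $G/X$ for $G$ with the set $X$ and its internal lines shrunk to a single vertex, and $G-x$ for $G$ with the vertex $x$ deleted.

(a) \emph{If $X$ is 1PI, then $G$ is 1PI if and only if $G/X$ is.} This holds because a cut with at most one line cannot split $X$.

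(b) \emph{A diagram in $\cG$ has no cut with two or fewer lines.} Each side of such a cut would have at least two vertices, because all degrees are at least 3. Delete an endpoint of one of its lines, or any vertex if it has no lines. What remains has a cut with at most one line, which contradicts the definition of $\cG$.

(c) \emph{Suppose both sides of a cut $\{X,X'\}$ of $G$ are 1PI. Then $G\in\cG$ if and only if $G/X$ and $G/X'$ are both in $\cG$.} For $x\in X$ we have $(G-x)/X'=G/X'-x$, so by (a) $G-x$ is 1PI exactly when $G/X'-x$ is. The same holds with $X$ and $X'$ exchanged. Deleting the new vertex from $G/X'$ or $G/X$ leaves $X$ or $X'$, which is 1PI. If $G\in\cG$, the new vertices have degree at least 3 by (b).

By (c), if two diagrams with legs have closures in $\cG$, then so does the diagram made by inserting one at a vertex of the other.

\subsection{The interacting part as an entropy}

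Let $\hat\phi$ be the integration variable, ${\cal S}=iS_{cl}[\hat\phi]+i\sum_{k\le n}J_k\hat\phi^k/k!$ the exponent including the sources, and $Z=\int d\hat\phi\,e^{\cal S}$. The Legendre transform is
\begin{equation}
\label{LT}
i\Gamma=\ln Z-i\sum_{k\le n}\frac1{k!}J_k\langle\hat\phi^k\rangle=\langle iS_{cl}\rangle+\ln Z-\langle{\cal S}\rangle\,.
\end{equation}
Put $\xi=\hat\phi-\phi$. We denote the Gaussian average with covariance $D$ by $\langle\cdots\rangle_D$, and normal ordering with respect to $D$ by colons. Since ${\cal S}$ is a polynomial of degree at most $n$, we can write
\begin{equation}
{\cal S}={\rm const}-\frac12\xi D^{-1}\xi+\Lambda\,,\qquad\Lambda=\sum_{j=1}^n\frac1{j!}\lambda_j\no{\xi^j}\,,\qquad p:=\frac{e^\Lambda}{\langle e^\Lambda\rangle_D}\,.
\end{equation}
Full averages are then $\langle f\rangle=\langle pf\rangle_D$.

The moments $\langle\xi\rangle=0$, $\langle\xi^2\rangle=D$, $\langle\xi^3\rangle=D^3U$ and $\langle\xi^4\rangle=(3)D^2+D^4V+(3)D^5U^2$ show that $\langle iS_{cl}\rangle$ is the sum of the first, third and fourth terms of (\ref{Gamma}). The remainder of (\ref{LT}) is $\frac12\Tr\ln D+\ln\langle e^\Lambda\rangle_D-\langle\Lambda\rangle$, up to a constant. Hence
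\begin{equation}
\label{entropy}
\Phi^{int}=-\langle p\ln p\rangle_D\,.
\end{equation}

We hold $D$ fixed and treat the $\lambda_j$ with $j\ge3$ as independent. The conditions $\langle\xi\rangle=0$ and $\langle\xi^2\rangle=D$ fix $\lambda_1$ and $\lambda_2$. For $k\ge3$, $V_k$ is the sum of the 1PI $k$-leg diagrams with lines $D$, vertices $\lambda_j$ ($j\ge2$) and no self-contractions. The condition $\langle\xi^2\rangle=D$ says that the corresponding 2-leg sum vanishes. Iterating this condition expresses $\lambda_2$ as a series of 2-leg diagrams in the $\lambda_{j\ge3}$. Every diagram that arises by substituting for a $\lambda_2$ has a 2-line cut in its closure. By (b),
\begin{equation}
\label{Vlambda}
V_k=\sum_{\hat\gamma\in\cG}\frac{\gamma[\lambda]}{|\Aut\gamma|}+\big(\text{diagrams in $\lambda_{j\ge3}$ whose closure is not in }\cG\big)\,.
\end{equation}
The leading term is $\lambda_k$, so this relation can be inverted.

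We first take $n=\infty$, where all the $V_k$ are independent. Finite $n$ is recovered by setting $\lambda_j=0$ for $j>n$ in (\ref{entropy}) and (\ref{Vlambda}).

\subsection{The colouring formula}

Let $T(\xi)$ be the sum, with symmetry factors, of all tree diagrams with at least one vertex, built from the $V_k$ and $D$, with a factor $\xi$ on each free leg. Connected functions are sums of trees of proper vertices, so $\langle e^{J\xi}\rangle=\exp[\frac12JDJ+T(DJ)]$. For any polynomial $g$ we have $\langle e^{J\xi}\no{g(\xi)}\rangle_D=e^{JDJ/2}g(DJ)$. At each order $p$ is a polynomial, and comparing the two expressions gives
\begin{equation}
\label{p}
p=\no{e^{T(\xi)}}\,.
\end{equation}
Thus $p$ is a normal ordered sum over forests.

For a positive integer $r$, we evaluate $\langle p^r\rangle_D$ by Wick's theorem and colour each vertex according to the factor of $p$ from which it comes. Normal ordering allows contractions only between different colours. The lines between vertices of one colour are therefore exactly the lines of that colour's forest. Every coloured vacuum diagram without a single-coloured cycle arises in this way, with its own symmetry factor. Summing over the colourings of each diagram gives
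\begin{equation}
\langle p^r\rangle_D=1+\sum_GA(G,r)\frac{G[V]}{|\Aut G|}\,,
\end{equation}
where $G$ runs over all vacuum diagrams with degrees at least 3, connected or not.

The function $A(G,r)$ is a polynomial, because each allowed partition of the vertices into $j$ classes contributes $r(r-1)\cdots(r-j+1)$. By the binomial expansion, the left side is also a polynomial in $r$ at each order. We may therefore differentiate at $r=1$, and (\ref{entropy}) becomes
\begin{equation}
\label{infty}
\Phi^{int}_\infty=-\sum_GA'(G,1)\frac{G[V]}{|\Aut G|}\,.
\end{equation}

We now show that only diagrams in $\cG$ contribute. If a line begins and ends on the same vertex, then $A=0$. Otherwise, if $G\notin\cG$, there is a vertex $x$ such that $G-x$ has a cut $\{X_1,X_2\}$ with at most one line $\ell$. Let $G_i$ be the part of $G$ on the vertices $X_i\cup\{x\}$. Each vertex of $X_i$ has degree at least 2 in $G_i$. A forest containing a line has at least two vertices of degree 1, so $G_i$ contains a cycle.

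Fix the colour of $x$. Let $N_i(r)$ count the allowed colourings of $G_i$. Let $M_i(r)$ count those in which a single-coloured path in $G_i$ joins $x$ to the endpoint of $\ell$, with $M_i=0$ if there is no line $\ell$. A cycle that lies in neither $G_1$ nor $G_2$ must pass through both $\ell$ and $x$. Hence
\begin{equation}
A(G,r)=r\,\big[N_1(r)N_2(r)-M_1(r)M_2(r)\big]\,.
\end{equation}
The $N_i$ and $M_i$ are polynomials, again by counting partitions. They vanish at $r=1$ because $G_i$ contains a cycle. Thus $A'(G,1)=0$.

\subsection{The dual functional}

Define $\rho_k=-\partial_k\Phi^{int}_\infty$. A basketball has $A=r(r-1)$. It follows that $\rho_k$ equals $V_k$ plus higher order diagrams whose closures lie in $\cG$. Inverting this relation by iteration and using (c) gives
\begin{equation}
\label{Vrho}
V_k=\sum_{\hat\gamma\in\cG}a(\gamma)\frac{\gamma[\rho]}{|\Aut\gamma|}
\end{equation}
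for some numbers $a(\gamma)$. We will show that they are all 1.

Varying (\ref{entropy}) and using $\langle\delta p\rangle_D=0$, we find $\delta\Phi^{int}_\infty=-\langle\Lambda\,\delta p\rangle_D$. With (\ref{p}) this gives
\begin{equation}
\rho_k=\partial_k\big\langle\Lambda\no{e^T}\big\rangle_D\Big|_{\lambda\ {\rm fixed}}\,.
\end{equation}
Each diagram in this average consists of a forest of variational vertices, with all of its free legs joined to one vertex $x$ that carries $\lambda_j$. A forest containing a $V_k$ has at least $k$ free legs, with equality only if it has no other vertex. The derivative deletes this $V_k$, and the branches that were attached to it become separate trees. Therefore
\begin{equation}
\label{rho}
\rho_k=\lambda_k+\Delta_k\,,
\end{equation}
where each diagram in $\Delta_k$ has one vertex $x$ carrying a $\lambda_j$ with $j>k$. Deleting $x$ leaves one or more trees, and each tree carries at most one external leg.

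Express $\Delta_k$ in terms of $\lambda$ alone, using (\ref{Vlambda}). One of the trees becomes a non-empty set $C$ of vertices with the following property: all but at most one of the lines and legs that leave $C$ end on $x$. Now insert such a diagram at a vertex of $\gamma$ in (\ref{Vrho}), make any insertions at the other vertices, and take the closure. After $x$ is deleted, at most one line leaves $C$, and the closing vertex lies outside $C$. The closure is therefore not in $\cG$. Substituting (\ref{rho}) into (\ref{Vrho}) thus gives
\begin{equation}
V_k=\sum_{\hat\gamma\in\cG}a(\gamma)\frac{\gamma[\lambda]}{|\Aut\gamma|}+\big(\text{diagrams whose closure is not in }\cG\big)\,.
\end{equation}
Comparison with (\ref{Vlambda}) shows that $a(\gamma)=1$. By (\ref{deriv}), this means $V_k=\partial_k\Xi_\infty[\rho]$.

The variation of $\Xi_\infty[\rho]-(\rho,V)$ is then $-(\rho,\delta V)=\delta\Phi^{int}_\infty$. Both functionals vanish at $V=0$, so they are equal.

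Finally, set $\lambda_j=0$ for $j>n$. The quantity (\ref{entropy}) becomes $\Phi^{int}_n$. Equation (\ref{rho}) shows that $\rho_k=0$ for $k>n$, so $\Xi_\infty$ and its derivatives $\partial_k$ with $k\le n$ reduce to those of $\Xi_n$. This proves (\ref{dual}).

\subsection{The sum over cuts}

Write $\Xi_n=\frac12(\rho,\rho)+\Xi'[\rho]$, where $\Xi'$ is the sum over $\cG_n'$, and put $\rho=V+\sigma$. Equation (\ref{dual}) becomes $\Phi^{int}_n=-\frac12(V,V)+I_1$, where
\begin{equation}
I_t[V]=\frac{(\sigma,\sigma)}{2t}+\Xi'[V+\sigma]\,,\qquad\sigma=-t\,\partial\Xi'[V+\sigma]\,.
\end{equation}
The first expression is stationary in $\sigma$, so $\partial I_t=-\sigma/t$ and
\begin{equation}
\label{flow}
\frac{dI_t}{dt}=-\frac12(\partial I_t,\partial I_t)\,,\qquad I_0=\Xi'\,.
\end{equation}
This has the form of the tree part of Polchinski's equation \cite{polchinski}, and it has a unique solution in powers of $t$.

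We look for a solution $I_t=\sum_{G\in\cG_n'}c(G;t)\,G[V]/|\Aut G|$. By (\ref{deriv}), $(\partial I_t,\partial I_t)$ joins two 1PI diagrams, each with at least two vertices, along $k\le n$ labelled lines. By (c), the results are exactly the diagrams $G\in\cG_n'$ together with a proper $k$-line cut whose sides are ordered and whose lines are labelled. The symmetry factor of such an object is the product of the factors of its two sides. The factor $1/k!$ in the pairing removes the labels, and the factor $\frac12$ removes the ordering. Equation (\ref{flow}) is therefore equivalent to
\begin{equation}
\label{rec}
\frac{dc(G;t)}{dt}=-\sum_{\{X,X'\}}c(G/X;t)\,c(G/X';t)\,,\qquad c(G;0)=1\,,
\end{equation}
where the sum is over proper cuts with at most $n$ lines.

Fix one such cut $\{X,X'\}$. Any other cut that does not cross it has exactly one side $W$ strictly contained in $X$ or in $X'$. If $W\subset X$, it defines a cut of $G/X'$ with the same lines. By (a), this cut is proper in $G/X'$ exactly when it is proper in $G$. Two such cuts cross in $G/X'$ exactly when they cross in $G$. A cut with a side inside $X$ never crosses one with a side inside $X'$.

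The families $F$ of $G$ that contain $\{X,X'\}$ thus correspond one to one with pairs of families, one for $G/X$ and one for $G/X'$. Differentiating $(-t)^{|F|}$ amounts to choosing one cut of $F$, so $c(G;t)=\sum_F(-t)^{|F|}$ satisfies (\ref{rec}). Setting $t=1$ proves (\ref{main}) and (\ref{weight}).

The argument also applies for $n=\infty$, where comparison with (\ref{infty}) gives $c_\infty(G)=-A'(G,1)$. If $G$ has no proper cut with more than $n$ lines, then $c_n(G)=c_\infty(G)$. This proves (\ref{colour}).

\section{Diagrams of Arbitrary Weight}
\label{appB}

Fix $n\ge5$. We construct diagrams in which the only proper cuts with at most $n$ lines are those around a prescribed set of pentagons.

\subsection{Chains of pentagons}

A \emph{cluster} has a central vertex joined to three corner vertices, and each pair of corners is joined by a rim path of three lines. It contains three pentagons $\pi^-,\pi^0,\pi^+$, one for each rim path. The \emph{chain} $Q_m$ is made from $m$ clusters by identifying the middle line of the rim path of $\pi_i^+$, with its endpoints, with that of $\pi^-_{i+1}$. We also use the chain $Q'$, which is one cluster with one rim path omitted.

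We attach a leg to each vertex of degree 2, so that all degrees become 3. For a set $W$ of vertices in a chain, let $d(W)$ be the number of lines and legs that leave it. A vertex has $d=3$ and a pentagon has $d=5$.

\emph{Every other 1PI set has $d\ge6$ and contains a rim path.} Since the degrees are at most 3, such a set $W$ has no vertex whose removal disconnects it, and $d(W)$ is the number of its vertices with exactly two neighbours in $W$. If $W$ lies in one cluster, it consists either of two rim paths and the centre, or of three rim paths with or without the centre. These have $d=6$, $6$ and $9$. Otherwise, consider the first cluster in which $W$ has a corner. The two vertices shared with the next cluster separate the chain, so both are in $W$. They are adjacent, so the part of $W$ in this cluster is itself 1PI. By the previous case it contains a rim path and has at least five vertices with two neighbours. At least three of these are not shared with the next cluster, and they count towards $d(W)$. The last cluster in which $W$ has a corner gives three more.

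The maximal 1PI subsets $W_i$ of any non-empty set $W$ are joined to each other as a forest, so $d(W)-2\ge\sum_i[d(W_i)-2]$. It follows that
\begin{equation}
\label{dineq}
d(W)\ge3\,,\qquad d(W)>d(S)\quad\text{if $S\subsetneq W$ is a vertex or a pentagon.}
\end{equation}

We now add $n-5$ further legs at one end of each middle line. These legs are not counted in $d$. Each pentagon then has exactly $n$ outgoing lines and legs, and every other 1PI set with at least two vertices has more than $n$.

\subsection{Closing the legs}

We use two results on random cubic graphs with a large even number of vertices \cite{boll}. First, there is a constant $h>0$ such that, with probability tending to one, every set $W$ containing at most half of the vertices has at least $h|W|$ outgoing lines. Second, for any fixed $g$, the probability that there is no cycle of length at most $g$ tends to a positive limit.

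Taking $g\ge n/h$, we obtain cubic graphs $H$ of every large even size in which each cut with at most $n$ lines has a side that is a forest. A tree with $u$ vertices in such a forest has $u+2$ outgoing lines. Hence $H$ has no cut with two or fewer lines. A cubic graph with this property is 3-connected, so $H$ and every $H-x$ are 1PI.

Take any collection of chains, and attach their legs to distinct vertices of $H$ whose mutual distances in $H$ exceed $n$. Call the resulting vacuum diagram $G$. Its degrees are $3$, $4$ and $n-2$.

\emph{Deleting a vertex or a pentagon $S$ from $G$ leaves a 1PI diagram.} What remains of $H$ is 1PI. If the claim failed, there would therefore be a non-empty set $W$ in one chain, disjoint from $S$, with at most one outgoing line that does not end on $S$. Since $d(W)\ge3$, at least two lines would join $W$ to $S$. This is possible only if $S$ lies in the same chain. But then $d(W\cup S)\le d(S)-2+1$, which contradicts (\ref{dineq}). Thus $G\in\cG_n'$, and each pentagon defines a proper $n$-line cut.

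\emph{There are no other proper cuts with at most $n$ lines.} One side $W$ of such a cut meets $H$ in a forest, which may be empty. A tree of this forest has at most $n-2$ vertices, so at most one leg is attached to it. Its vertices then lie on no cycle in $W$, which is impossible because $W$ is 1PI and has at least two vertices. Hence $W$ lies in a single chain, and it is a pentagon.

\subsection{The weight}

Two pentagon cuts cross exactly when the pentagons share a vertex. The weight of $G$ is therefore a product over its chains. The factor for each chain is the sum of $(-1)^{|F|}$ over sets $F$ of disjoint pentagons in it.

The factor for $Q'$ is $1-2=-1$. Let $f_m$ be the factor for $Q_m$, and let $g_m$ be the same sum restricted to sets without $\pi^+_m$. A set contains at most one pentagon from the last cluster. The choices none, $\pi_m^0$, $\pi_m^+$ and $\pi_m^-$ contribute $f_{m-1}$, $-f_{m-1}$, $-f_{m-1}$ and $-g_{m-1}$ respectively. With $f_0=g_0=1$ we find
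\begin{equation}
g_m=-g_{m-1}\,,\qquad f_m=-f_{m-1}-g_{m-1}\qquad\Rightarrow\qquad f_m=(-1)^m(m+1)\,.
\end{equation}
Using at most one chain $Q_m$, with or without $Q'$, we obtain every non-zero integer. The prism has weight zero.

Using $N$ copies of $Q_1$ gives weight $(-2)^N$. The number of legs is proportional to $N$, and a ball of radius $n$ in $H$ has bounded size. The size of $H$, and hence the number of loops in $G$, can therefore be taken to be $O(N)$. This proves statement (5) of Section \ref{secGamma}.

\section{The Symmetric Theory through Seven Loops}
\label{appC}

The degrees $k_x$ of an $L$-loop diagram satisfy $\sum_x(k_x-2)=2L-2$. For $L\le7$, statement (4) of Section \ref{secGamma} shows that the only even degrees in $\cG_n'$ are 4 and 6, and that proper cuts have at most six lines. We take $n\ge6$ and go through the possible lists of degrees.

\emph{Three vertices.} The degrees determine the diagram. The cases $(4,4,4)$, $(6,6,4)$ and $(6,6,6)$ are in $\cG$ and have no proper cut. The case $(6,4,4)$ is not in $\cG$.

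\emph{Degrees $(6,4,4,4)$.} Deleting the 6-point vertex must leave a triangle. There is no proper cut.

\emph{Degrees $(6,6,4,4)$.} The diagram is $(12)^{q+2}(34)^q(13)^s(24)^s(14)^u(23)^u$ with $q+s+u=4$, and we may take $s\ge u$. Four cases are in $\cG$. For $(q,s,u)=(0,2,2)$ and $(2,2,0)$ there are two proper cuts, which cross, and the weight is $-1$. For $(1,2,1)$ and $(2,1,1)$ there is one proper cut, and the weight is 0.

\emph{Degrees $(6,4,4,4,4)$.} Deleting the 6-point vertex leaves a 1PI diagram with four vertices and five lines. If this is a square with a diagonal, or a triangle and a bubble sharing a vertex, the vacuum diagram has two proper cuts, which cross, and weight $-1$. If it is a square with one side doubled, there is one proper cut, and the weight is 0.

\emph{Four to six quartic vertices.} Triple lines are excluded by (b). The double lines form either a ring or disjoint paths. In the second case the two ends of a path are not joined by a single line, again by (b). We list the numbers of vertices in the paths, counting a vertex with no double line as a path with one vertex. Filling in the single lines gives
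\begin{center}
\begin{tabular}{ll}
5 loops: & $(2,2)$;\\
6 loops: & $(1^5)$, $(2,2,1)$, $(3,2)$;\\
7 loops: & $(1^6)$, $(2,1^4)$, $(2,2,1,1)$ twice, $(2,2,2)$ three times, $(3,2,1)$, $(3,3)$, $(4,2)$.
\end{tabular}
\end{center}
The diagram $(1^5)$ is $K_5$, which has no proper cut. The diagram $(1^6)$ is the octahedron, which has four mutually crossing 6-line proper cuts. The diagram $(2,1^4)$ has one 4-line and one 6-line proper cut, and they cross. One of the $(2,2,2)$ diagrams is the prism with doubled rungs. It has three mutually non-crossing 4-line cuts and a 6-line cut that crosses all of them, so its weight is $(1-1)^3-1=-1$. In each of the remaining diagrams the cut around one of the paths is proper and uncrossed, and the weight is 0. Keeping only the 4-line cuts gives the $n=4$ column of Table \ref{table}.

The two columns can be checked against each other in zero dimensions, with $D=1$, $V_4=v$ and $V_6=w$. The last column contains the terms $-w^2/1440+wv^3/48-35v^6/256$. Eliminating $w=15v^3+\cdots$ by its equation of motion must give the 4PI action. The resulting coefficient of $v^6$ is $\frac5{32}-\frac{35}{256}=\frac5{256}$, which equals the value $\frac1{48}-\frac1{768}$ from the $n=4$ column.

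\end{document}
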